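\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{The CFT Limit of Little String Defects}
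\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the $(2,0)$ CFT limit of the Coulomb branch of every conformal D5 brane defect of the $ADE$ little string, polarized or not, with arbitrary masses. The residues of the limiting Higgs field are computed by a subtraction rule on the ranks of the quiver. The rule assigns a nilpotent orbit to every quiver, and counts the Coulomb moduli lost in the limit. In mathematical terms, it gives the closure of the image of the moment map for every affine Grassmannian slice $\overline{\cW}{}^\lambda_0$, extending the result of Achar and Henderson from the finitely many small weights $\lambda$ to all of them. We show that the limit is a single orbit closure precisely when $\lambda$ is small, and that certain special orbits of $D_n$, $E_7$ and $E_8$ come from no quiver. The complete answer is listed for $E_8$.
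\end{abstract}

\tableofcontents

\section{Introduction}

The six-dimensional $(2,0)$ conformal field theory of type $\fg=A,D,E$ has codimension-two defects. They give the punctures of class $\mathcal S$ theories \cite{Gaiotto,CDT} and, after reduction on a torus, the surface operators of $\mathcal N=4$ Yang--Mills theory \cite{GW}. The Higgs field has a simple pole at such a defect. At zero mass, its residue ranges over the closure of a nilpotent orbit, called the Hitchin orbit. The $(2,0)$ CFT is the low energy limit of the little string, where the defects are D5 branes carrying a quiver gauge theory of Dynkin shape \cite{AgH}. One would like to derive the puncture from the quiver.

Haouzi and Schmid \cite{HS} labeled these branes by sets of weights of $\fg$. To a \emph{polarized} set they attached a parabolic subgroup $P$, and argued that the Coulomb branch turns into $T^*(G/P)$ in the CFT limit. The unpolarized sets were matched with further orbits, in examples and through Bala--Carter labels \cite{HS2}. Haouzi and Koz\c{c}az \cite{HK} conjectured that the Coulomb branch of any such quiver flows to a nilpotent orbit, and argued that all orbits are obtained. The quiver usually has more Coulomb moduli than the orbit can hold, and in these works the surplus is taken to disappear in the limit.

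There is one class of quivers for which the limit is known exactly. The flavors of a quiver define a dominant weight $\lambda$, which is called \emph{small} if $\lambda\not\geq2\theta$, with $\theta$ the highest root. Each $\fg$ has finitely many small weights. Achar and Henderson \cite{AH} proved that for these, the relevant variety has a finite map onto a nilpotent orbit closure, and that for all other weights its image leaves the nilpotent cone. Bourget, De Marco, Del Zotto, Grimminger and Sangiovanni \cite{BDDGS} recently used this to find the class $\mathcal S$ puncture of 5d conformal matter with small $\lambda$. They note that the method stops there, and leave open how the indecomposable non-small weights, their ``hybrids'', are related to class $\mathcal S$.

In this paper we compute the limit for every $\lambda$. One subtracts certain roots from the ranks of the quiver, until only a small quiver $\nu$ for a Levi subalgebra $\fl_I$ is left. If this takes $s$ moves, and the subtracted roots span $\fa$, then the residues of the limiting Higgs field at zero mass form the set
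\begin{equation}
G\cdot\big(\fa+\overline{\cO_\nu}+\fn_I\big).
\end{equation}
Here $\cO_\nu$ is the Achar--Henderson orbit of $\nu$, and $\fn_I$ is a nilradical. The nilpotent residues fill the closure of one orbit $\cO(\lambda)$, and exactly $s$ Coulomb moduli are lost. Of these, $\dim\fa$ reappear as masses of the puncture. The full statement, with arbitrary masses, is Theorem \ref{main}.

This proves a corrected form of the conjecture of \cite{HK} in the $ADE$ case: one obtains a single nilpotent orbit closure after the new masses are set to zero. It also shows that the description by $T^*(G/P)$ captures the whole Coulomb branch precisely when $\lambda$ is small, and that not every orbit is obtained. In $E_8$, the orbits $\cO(\lambda)$ are 17 of the 69 nonzero ones.

Our physical input is the description of the Coulomb branch and its CFT limit used in \cite{HS}. Everything after that is proved, from the published results quoted in sections \ref{sec:CB} and \ref{sec:prelim}. We treat only simply-laced $\fg$, and we do not determine the finite groups which distinguish punctures with the same Hitchin orbit \cite{CDT}.

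The idea of computing a moment map by passing to smaller and smaller Levi subgroups is due to Knop, who carried it out for symplectic representations \cite{Knop}; see \cite{Losev} for the general theory. The map which implements our moves is an instance of the multiplication of slices in \cite{BFN}. Kamnitzer, Pham and Weekes \cite{KPW} analyzed it for a simple root, and related decompositions appear in \cite{KP,BN}. What we add is a choice of roots for which this map respects the non-abelian residue, and a proof that the conjugates of its image are dense.

Section \ref{sec:review} reviews the defects and formulates their CFT limit. In section \ref{sec:rule} we give the subtraction rule and state the theorem, which is proved in section \ref{sec:proof}. Section \ref{sec:versus} compares the outcome with the classification of punctures. Examples are collected in section \ref{sec:examples}.

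\section{D5 Brane Defects and Their Higgs Field}\label{sec:review}

\subsection{Quivers and Weights}

Let $G$ be the adjoint group of $\fg$, with maximal torus $T$, Cartan subalgebra $\fh$, and opposite maximal unipotent subgroups $U,U^-$. We identify weights with coweights, so that $\la\alpha,\alpha\ra=2$ for every root. The simple roots $\alpha_a$ and fundamental weights $w_a$ are labeled by the set of nodes $\Delta$. For $d=\sum d_a\alpha_a$ we put $|d|=\sum d_a$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots.

As in \cite{HS}, the little string is placed on the complex plane. A defect has non-compact D5 branes at points $\beta_i$, labeled by fundamental weights $\lambda_i$, together with $d_a$ compact branes on the $a$-th two-cycle of the $ADE$ surface. The gauge group is $\prod_aU(d_a)$, and the $\beta_i$ are the masses of the flavors. The quiver is conformal when
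\begin{equation}
\lambda:=\sum_i\lambda_i=\sum_ad_a\alpha_a .
\end{equation}
Conformal quivers therefore correspond to dominant weights $\lambda$ in the root lattice. Counting the $U(1)$ centers, there are $|\lambda|$ Coulomb moduli.

At a root of the Higgs branch, the branes recombine into a set of weights $\cW_{\mathcal S}=\{\omega_i\}$ with $\sum\omega_i=0$, where $-\omega_i$ is a weight of the representation with highest weight $\lambda_i$. The set is polarized if each $-\omega_i$ lies in the Weyl orbit of $\lambda_i$.

\subsection{The Coulomb Branch}\label{sec:CB}

The Coulomb branch, together with the fibers of its integrable system, is a moduli space of singular monopoles on $\CC\times S^1$. A monopole is recorded by its complexified holonomy $g(z)$ around the circle, which is a rational $G$-valued function \cite{NP,AgH,HS,EP}.

Near a point $b$, any such function has the form $h_1(z)(z-b)^\eta h_2(z)$, with $h_1,h_2$ regular and a unique dominant $\eta$. Call $g$ \emph{admissible} if $\eta\le\sum_{\beta_i=b}\lambda_i$ for every $b\in\CC$. Multiplication on either side by a polynomial map, that is, by an element of $G[z]$, preserves admissibility.

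For an algebraic group $H$, let $H_1$ be the group of $H$-valued power series in $z^{-1}$ which equal $1$ at infinity. For $h\in H_1$, let $h^{(j)}$ be the coefficient of $z^{-j}$ in $\log h$. For any weight $\mu\le\lambda$, dominant or not, define
\begin{equation}
\cM_\mu(\beta)=\{\,g\text{ admissible}\;:\;g\in U_1\,T_1z^\mu\,U_1^-\,\}.
\end{equation}
We use the following result of Braverman, Finkelberg and Nakajima (\cite[\S\S2--3]{BFN}, together with \cite[\S5]{BFN2}).

\begin{quote}
\textbf{(F1)} $\cM_\mu(\beta)$ is an irreducible affine variety of dimension $2|\lambda-\mu|$, and these varieties form a flat family over the space of masses.
\end{quote}

They identify $\cM_\mu(\beta)$ with the mass-deformed 3d Coulomb branch of the quiver with ranks $\lambda-\mu$. The defect corresponds to $\mu=0$, where the condition at infinity is just $g(\infty)=1$. The other values of $\mu$ will occur in the proof. The variety $\cM_0(0)$ is the affine Grassmannian slice $\overline{\cW}{}^\lambda_0$.

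The group $G$ acts on $\cM_0(\beta)$ by conjugation, which we denote by a dot. The moment map is $\res g=g^{(1)}$. The object we will compute is
\begin{equation}
\cR(\beta)=\overline{\res\cM_0(\beta)}\subset\fg .
\end{equation}
Rescaling $z$ gives $\cR(t\beta)=t\,\cR(\beta)$ for $t\ne0$. A set of weights picks out one point of $\cM_0(\beta)$, namely
\begin{equation}\label{gW}
g_\cW=\prod_i(z-\beta_i)^{-\omega_i},\qquad \res g_\cW=\sum_i\beta_i\,\omega_i .
\end{equation}

\subsection{The CFT Limit}

Let $\epsilon$ be the radius of the circle, called $\hat R_1$ in \cite{HS}. In the CFT limit $\epsilon\to0$, the branes sit at $x=\epsilon\beta_i$, and the gauge couplings scale as $\tau=\epsilon\phi_0$. The holonomy is then $e^{\epsilon\phi_0}g_\epsilon(x/\epsilon)$, with $g_\epsilon\in\cM_0(\beta)$. The Higgs field of the CFT is
\begin{equation}\label{limit}
\phi(x)=\lim_{\epsilon\to0}\ \epsilon^{-1}\big(e^{\epsilon\phi_0}g_\epsilon(x/\epsilon)-1\big).
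\end{equation}
We work in the adjoint representation, and allow any sequence of vacua for which the limit exists locally uniformly on $x\neq0$.

\begin{lem}
The residues at $x=0$ of the fields \eqref{limit} are exactly the points of $\cR(\beta)$. Each $X\in\cR(\beta)$ is attained with $\phi=\phi_0+X/x$.
\end{lem}

\begin{proof}
Integrating over $|x|=1$ shows that the residue is $\lim\res g_\epsilon$, which lies in $\cR(\beta)$. Conversely, a constant sequence $g_\epsilon=g$ gives $\phi=\phi_0+\res g/x$. The image of $\res$ is constructible, so its Zariski closure is its ordinary closure, and a diagonal sequence reaches any point of it.
\end{proof}

\section{From Quivers to Nilpotent Orbits}\label{sec:rule}

\subsection{Induced Orbits and Small Weights}\label{sec:prelim}

A subset $I\subset\Delta$ defines a Levi subgroup $L_I$ and opposite unipotent radicals $N_I,N_I^-$, with Lie algebras $\fl_I,\fn_I,\fn_I^-$. A weight is \emph{$I$-dominant} if it has non-negative inner product with $\alpha_a$ for all $a\in I$. We will often use the elementary fact that, for $x\in\fl_I$,
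\begin{equation}\label{conj}
N_I\cdot x=x+\fn_I\qquad\text{if $\ad x$ is invertible on $\fn_I$.}
\end{equation}

If $\cO\subset\fl_I$ is a nilpotent orbit, then $G\cdot(\overline\cO+\fn_I)$ is the closure of a nilpotent orbit of dimension $\dim\cO+2\dim\fn_I$. This is the \emph{induced} orbit $\Ind\cO$ \cite[ch.~7]{CM}. Richardson orbits are those induced from zero. An orbit is \emph{rigid} if it is not induced from a proper Levi subalgebra. Induction describes what happens when masses are turned off \cite{BK}:

\begin{quote}
\textbf{(F2)} Let $X$ be an element of a reductive Lie algebra, with semisimple part $\sigma$ and nilpotent part $e$. The limits of conjugates of $tX$, as $t\to0$, form the closure of one nilpotent orbit. It is induced from the orbit of $e$ in the centralizer of $\sigma$, and has the same dimension as the orbit of $X$.
\end{quote}

Our last input is the theorem of Achar and Henderson \cite[Theorem 1.1, Proposition 3.2]{AH}, who also tabulate the orbits in all types.

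\begin{quote}
\textbf{(F3)} If $\lambda$ is small, then $\res$ is a finite map from $\cM_0(0)$ onto the closure of a nilpotent orbit $\cO_\lambda$. In particular $\dim\cO_\lambda=2|\lambda|$.
\end{quote}

\subsection{The Subtraction Rule}

A \emph{state} is a pair $(I,d)$, where $I\subset\Delta$, $d\geq0$, and $\lambda-d$ is orthogonal to $\alpha_a$ for all $a\in I$. In other words, it is a quiver with the original flavors and ranks $d$, together with a set $I$ of conformal nodes. We begin at $(\Delta,\lambda)$. There are two kinds of moves, each specified by a root $\gamma$ and a multiplicity $\ell$.

\begin{itemize}
\item \emph{Single move} ($\ell=1$). Choose a node $b\notin I$ with $d_b>0$. Let $\gamma$ be the unique $I$-dominant root in the orbit of $\alpha_b$ under the Weyl group of $\fl_I$.
\item \emph{Double move} ($\ell=2$). Choose a connected component of $I$ whose highest root $\gamma$ satisfies $d\ge2\gamma$.
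\end{itemize}
In both cases the new state is
\begin{equation}
I'=\{a\in I:\la\alpha_a,\gamma\ra=0\},\qquad d'=d-\ell\gamma .
\end{equation}

\begin{lem}
$(I',d')$ is a state.
\end{lem}

\begin{proof}
The only thing to check is that $\gamma\le d$ for a single move. Note that $d$ is $I$-dominant, because $\lambda$ is. In the orbit of $\alpha_b$, take a root $\delta\le d$ of greatest height. Suppose $\la\delta,\alpha_a\ra=-1$ for some $a\in I$. Then $\la d-\delta,\alpha_a\ra>0$, so $\alpha_a$ occurs in $d-\delta$. The reflected root $\delta+\alpha_a$ is then still $\le d$, a contradiction. Hence $\delta=\gamma$.
\end{proof}

Since $|d|$ decreases, we arrive at a state $(I,\nu)$ which admits no move. This means that $\nu$ is supported on $I$ and is small on each component of $I$. Let $\cO_\nu\subset\fl_I$ be the product of the orbits which (F3) attaches to the components.

\begin{thm}\label{main}
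Apply moves to $(\Delta,\lambda)$, in any order, until none is possible. Let $(I,\nu)$ be the final state, $s$ the number of moves, and $\fa\subset\fh$ the span of their roots. Then $\fl_I$ is the centralizer of $\fa$, and the following hold.
\begin{enumerate}
\item[(a)] At zero mass, $\cR(0)=G\cdot(\fa+\overline{\cO_\nu}+\fn_I)$. The nilpotent elements of $\cR(0)$ form the closure of the orbit
\[
\cO(\lambda):=\Ind\cO_\nu .
\]
\item[(b)] The number of Coulomb moduli is $|\lambda|=\tfrac12\dim\cO(\lambda)+s$.
\item[(c)] For arbitrary masses, the generic residues of the final quiver lie in a single $L_I$-orbit $\cO_\nu(\beta)\subset\fl_I$ of dimension $2|\nu|$, and
\[
\cR(\beta)=G\cdot\big(\fa+\overline{\cO_\nu(\beta)}+\fn_I\big).
\]
The semisimple part of $\cO_\nu(\beta)$ is conjugate to $-\sum\beta_i\eta_i$, where the $\eta_i$ are any weights of the irreducible $\fl_I$-modules of highest weights $\lambda_i$ with $\sum\eta_i=\lambda-\nu$.
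\item[(d)] Every limit of points of $\cR(t\beta)$, as $t\to0$, lies in $\cR(0)$.
\end{enumerate}
\end{thm}

By (a), the Casimirs of the residue range over a space of dimension $\dim\fa$. Hence $\cO(\lambda)$, $s$ and $\dim\fa$ do not depend on the order of the moves. In the CFT, the Casimirs of the residue are the masses of the puncture. This is the sense in which $\dim\fa$ of the $s$ lost moduli become masses.

\begin{example}
The full puncture of $D_4$ has ranks $(4,5,3,3)$ \cite{HS}, where node 2 is the central node. The double move with $\theta=(1,2,1,1)$ leaves $(2,1,1,1)$ and $I=\{1,3,4\}$. The single move at node 2 has $\gamma=(1,1,1,1)$, and leaves $(1,0,0,0)$ and $I=\varnothing$. A last move removes $\alpha_1$. So $\cO(\lambda)$ is the regular orbit, and (b) reads $15=12+3$. Here $\dim\fa=3$, so all three lost moduli become masses.
\end{example}

\section{Derivation of the Subtraction Rule}\label{sec:proof}

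We attach a set of residues to each state, find how it changes under one move, and evaluate it for the final state. The masses are arbitrary, and we omit them from the notation until section \ref{sec:last}.

\subsection{Residues for a Levi Subalgebra}

Let $(I,d)$ be a state. Put $\mu=\lambda-d$, $L=L_I$ and $N=N_I$. The product map $N\times L\times N^-\to G$ is an open embedding whose image contains $1$, so $G_1=N_1L_1N_1^-$ with unique factors. Since $z^\mu$ commutes with $L$, we have $U_1T_1z^\mu U_1^-=N_1L_1z^\mu N_1^-$. Thus every $g\in\cM_\mu$ is uniquely a product
\begin{equation}\label{gauss}
g=n\,l\,z^\mu\,n^-,\qquad n\in N_1,\quad l\in L_1,\quad n^-\in N_1^- .
\end{equation}
The group $L$ acts on $\cM_\mu$ by conjugating each factor. Define
\[
\res_Ig=l^{(1)}\in\fl,\qquad \cR(I,d)=\overline{\res_I\cM_\mu}.
\]
In particular $\cR(\Delta,\lambda)=\cR(\beta)$. The main step of the proof is the following recursion.

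\begin{prop}\label{step}
If a move with root $\gamma$ takes $(I,d)$ to $(I',d')$, then
\[
\cR(I,d)=\overline{L\cdot\big(\CC\gamma+\cR(I',d')\big)} .
\]
\end{prop}

Primes will refer to the new state, so $\mu'=\mu+\ell\gamma$. Since $\gamma$ is $I$-dominant, $\fl'$ is its centralizer in $\fl$. We have
\[
\fl=\fv^-\oplus\fl'\oplus\fv,\qquad N'=NV,\qquad N'^-=V^-N^-,
\]
where $\fv=\mathrm{Lie}\,V$ is spanned by the root vectors of $\fl$ with $\la\alpha,\gamma\ra>0$, and $\fv^-$ is its opposite.

\subsection{The Roots Involved in a Move}

Let $s_\gamma$ be the reflection in $\gamma$, and let $S$ be the set of positive roots which it makes negative. Write $x_{\pm\gamma}(t)=\exp(te_{\pm\gamma})$, and let $G_\gamma$ be the image of $SL_2$ which these elements generate.

\begin{lem}\label{roots}\leavevmode
\begin{enumerate}
\item[(i)] For a double move, $S$ is the set of roots of $V$. For a single move, $S$ consists of $\gamma$, the roots $\alpha$ of $V$, and the differences $\gamma-\alpha$. In both cases $\la\delta,\gamma\ra=1$ for all $\delta\in S\setminus\{\gamma\}$.
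\item[(ii)] $\ell\,|\gamma|=\dim V+1$.
\item[(iii)] There are subgroups $H,K\subset N'$, with roots $S$ and the remaining roots of $N'$ respectively, such that the product map $K\times H\to N'$ is an isomorphism of varieties. The group $G_\gamma$ normalizes $K$, and $x_\gamma(t)$ is central in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\fg$ is simply laced, a positive root $\delta\ne\gamma$ lies in $S$ exactly when $\la\delta,\gamma\ra=1$ and $\gamma-\delta$ is a positive root. For the highest root of a component of $I$, this gives the roots of $V$. For a single move, $\gamma$ contains just one simple root outside $I$, with coefficient one. So exactly one of $\delta$ and $\gamma-\delta$ is a root of $\fl$, and it is then a root of $V$. Conversely, if $\alpha$ is a root of $V$, the root $\gamma-\alpha$ contains $\alpha_b$ and is positive.

(ii) With $\rho$ the Weyl vector, $\sum_{\delta\in S}\delta=\rho-s_\gamma\rho=|\gamma|\,\gamma$. The inner product with $\gamma$ gives $\#S+1=2|\gamma|$. By (i), $\#S$ equals $\dim V$ for a double move and $2\dim V+1$ for a single move.

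(iii) The two sets of roots are distinguished by the sign of $s_\gamma\delta$, so both are closed under addition. This gives the subgroups and the product decomposition. The reflection $s_\gamma$ fixes the roots of $\fl'$, so it permutes the roots of $K$. The $\gamma$-string through a root $\delta$ of $K$ is $\{\delta,s_\gamma\delta\}$, so $G_\gamma$ normalizes $K$. Finally, $\gamma+\delta$ is not a root for any $\delta\in S$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

We build a map from $\cM_{\mu'}$ to $\cM_\mu$, depending on $\ell+1$ parameters, and show that the conjugates of its image are dense. For a unipotent group $A$, write $A((z^{-1}))$ for its points over the Laurent series in $z^{-1}$. Splitting a series into its polynomial part and the rest, and using induction along a central series, gives unique factorizations
\begin{equation}\label{split}
A((z^{-1}))=A[z]\,A_1=A_1\,A[z].
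\end{equation}

\medskip\noindent\emph{Step 1: The map.}
Let $q\in\CC^*$, and let $p=z^\ell-cz^{\ell-1}+\cdots$ be a monic polynomial of degree $\ell$. Consider the element of $G_\gamma[z]$ given by
\begin{equation}
k=\begin{pmatrix}0&q\\-1/q&p\end{pmatrix}=x_\gamma(q/p)\;p^{-\gamma}\;x_{-\gamma}\big({-1}/(qp)\big).
\end{equation}
Take $g'=n'\,l'z^{\mu'}n'^-\in\cM_{\mu'}$, and use $G_1=K_1H_1L'_1N_1'^-$ to write
\[
x_{-\gamma}\big({-1}/(qp)\big)\,n'=\kappa_0\,h_0\,l_0\,n_0^- .
\]
The $z^{-1}$ coefficient of the left side has no component in $\fl'$, so $l_0^{(1)}=0$. Regrouping the factors, we get
\[
kg'=\kappa\,h\,m\,z^\mu\,u^-,
\]
where
\begin{align*}
\kappa&=x_\gamma(q/p)\,p^{-\gamma}\kappa_0\,p^{\gamma}\,x_\gamma(-q/p), &
h&=x_\gamma(q/p)\,p^{-\gamma}h_0\,p^{\gamma},\\
m&=(p/z^\ell)^{-\gamma}\,l_0\,l', &
u^-&=(l'z^{\mu'})^{-1}n_0^-\,(l'z^{\mu'})\,n'^- .
\end{align*}
Here $m\in L'_1$ and $u^-\in N'^-((z^{-1}))$. By Lemma \ref{roots}(iii), $\kappa\in K((z^{-1}))$. Conjugation by $p^{-\gamma}$ multiplies $e_\delta$ by $p^{-\la\delta,\gamma\ra}$, so parts (i) and (iii) of that lemma give
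\begin{equation}\label{h}
\log h=\Big(\frac qp+O(z^{-2\ell-1})\Big)e_\gamma+\sum_{\delta\in S\setminus\{\gamma\}}O(z^{-\ell-1})\,e_\delta .
\end{equation}
In particular $h\in H_1$. Now use \eqref{split} to write $\kappa=\kappa_{\rm pol}\,\kappa_1$ and $u^-=u_1^-\,u^-_{\rm pol}$, and define
\begin{equation}\label{Psi}
\Psi(q,p,g')=\kappa_{\rm pol}^{-1}\;kg'\;(u^-_{\rm pol})^{-1}=\kappa_1\,h\,m\,z^\mu\,u_1^- .
\end{equation}
The first expression is admissible, and the second has the required form at infinity. So $\Psi$ takes values in $\cM_\mu$. All the factorizations used are algebraic, so $\Psi$ is a morphism.

\medskip\noindent\emph{Step 2: The residue.}
The $\fv$-component of $\res_I\Psi$ is that of $\kappa_1^{(1)}+h^{(1)}$. The first term has none, because the roots of $V$ lie in $S$. By \eqref{h}, the second term vanishes for a double move, and equals $qe_\gamma\in\fn$ for a single move. The $\fl'$-component is $m^{(1)}$. Therefore
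\begin{equation}\label{resPsi}
\res_I\Psi(q,p,g')\in x+\fv^-,\qquad x:=c\,\gamma+\res_{I'}g' .
\end{equation}

\medskip\noindent\emph{Step 3: $\Psi$ is injective.}
The factors on the right of \eqref{Psi} are unique, so $\Psi$ determines $h$. By \eqref{h}, it then determines $q/p$ up to $O(z^{-2\ell-1})$. If $\tilde q/\tilde p$ agrees with $q/p$ to this order, then the polynomial $q\tilde p-\tilde qp$ is $O(z^{-1})$, hence zero. So $q$, $p$ and $k$ are determined. Next,
\[
k^{-1}\Psi=(k^{-1}\kappa_{\rm pol}^{-1}k)\;g'\;(u^-_{\rm pol})^{-1}\in N'[z]\;g'\;N'^-[z],
\]
because $G_\gamma$ normalizes $K$. By uniqueness in \eqref{split}, this double coset contains only one point of $\cM_{\mu'}$. So $g'$ is determined as well.

\medskip\noindent\emph{Step 4: Conjugating by $V^-$.}
Let $\fy\subset\fv^-$ be the subspace on which $\ad\gamma=-1$. It is all of $\fv^-$ for a single move, and omits only $e_{-\gamma}$ for a double move. Thus $\dim\fy=\dim V+1-\ell$. We claim that $e^y\cdot\Psi(q,p,g')$ determines $y\in\fy$.

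To see this, define an $L$-equivariant map $\xi:\cM_\mu\to\fg$ in terms of \eqref{gauss}. For a single move, let $\xi(g)$ be the part of $n^{(1)}$ along the roots in $\gamma+\sum_{a\in I}\mathbb Z\alpha_a$. For a double move, let $\xi(g)=l^{(2)}$. Let $\xi_j$ be the component on which $\ad\gamma=j$, so that $j\le2$. On the image of $\Psi$ we have
\begin{equation}\label{xi}
\xi_2=qe_\gamma,\qquad\xi_1=0 .
\end{equation}
Indeed, for a single move the roots contributing to $\xi_1$ are the $\gamma-\alpha$, with $\alpha$ a root of $V$. These lie in $S$, and the component of $\kappa_1^{(1)}+h^{(1)}$ along $S$ is $qe_\gamma$. For a double move, $H=V$ and $K=N$. Then $l$ is the product of $h$ with an element of $(L'V^-)_1$, and $\log h=qz^{-2}e_\gamma+O(z^{-3})$. Hence $l^{(2)}\in qe_\gamma+\fl'+\fv^-$.

After conjugation by $e^y$, \eqref{xi} becomes $\xi_2=qe_\gamma$ and $\xi_1=q[y,e_\gamma]$. Since $\ad e_\gamma$ is injective on $\fy$, the claim follows.

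\medskip\noindent\emph{Step 5: Density.}
Call $x\in\fl'$ \emph{nondegenerate} if $\ad x$ is invertible on $\fv\oplus\fv^-$. The element $x$ in \eqref{resPsi} is nondegenerate for large $c$, hence on a dense open set of parameters. On this set, consider
\[
F(v,y,q,p,g')=ve^y\cdot\Psi(q,p,g')\in\cM_\mu,\qquad v\in V,\quad y\in\fy .
\]
We show that $F$ has finite fibers. Fix a value $g$ of $F$. By \eqref{resPsi}, $v$ is a zero of the map
\[
V\to\fl/(\fl'+\fv^-),\qquad v\mapsto v^{-1}\cdot\res_Ig,
\]
at which $v^{-1}\cdot\res_Ig$ has nondegenerate $\fl'$-part $x$. The differential there is the adjoint action of $v^{-1}\cdot\res_Ig$ on $\fl/(\fl'+\fv^-)\cong\fv$. Its determinant is $\det(\ad x|_\fv)\ne0$. Such zeros are isolated, so there are finitely many of them. Given $v$, Step 4 determines $y$, and Step 3 determines the rest.

By (F1) and Lemma \ref{roots}(ii), the domain of $F$ has dimension
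\[
\dim V+(\dim V+1-\ell)+(\ell+1)+2\big(|d|-\ell|\gamma|\big)=2|d|=\dim\cM_\mu .
\]
As $\cM_\mu$ is irreducible, the image of $F$ is dense. By \eqref{resPsi} and \eqref{conj}, applied to $V^-\subset L$, the residue $\res_IF$ is $L$-conjugate to $x$. Finally, $x$ runs over a dense subset of $\CC\gamma+\cR(I',d')$. Taking closures gives both inclusions of Proposition \ref{step}. \qed

\subsection{The Final Quiver}\label{sec:last}

We first extend (F3) to nonzero masses.

\begin{lem}\label{small}
If $\lambda$ is small, then $\cR(\beta)$ is the closure of one orbit of dimension $2|\lambda|$. The limits of points of $t\,\cR(\beta)$, as $t\to0$, form $\overline{\cO_\lambda}$.
\end{lem}

\begin{proof}
Choose $g\in\cM_0(0)$ with $\res g\in\cO_\lambda$. By flatness, $g$ is a limit of points of $\cM_0(t\beta)$ with $t\neq0$. The dimension of an orbit is lower semicontinuous, so $\cR(t\beta)=t\,\cR(\beta)$ contains an orbit of dimension at least $2|\lambda|$. By (F1), $\cR(\beta)$ is irreducible of dimension at most $2|\lambda|$, which proves the first claim. By (F2), the limits form the closure of a nilpotent orbit of dimension $2|\lambda|$. This closure contains $\res g$, so the orbit is $\cO_\lambda$.
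\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each move replaces $\fl$ by the centralizer of $\gamma$ in $\fl$, so the final $\fl_I$ is the centralizer of $\fa$.

Let $\mu=\lambda-\nu$, and define a subvariety of $\cM_\mu(\beta)$ by repeating the definition of section \ref{sec:CB} with $L_I$ in place of $G$. For $g$ in this subvariety, any character of $L_I$ evaluated on $g$ is fixed by its zeros, poles and leading coefficient. So the central part of $\res_Ig$ is a constant, linear in $\beta$. Projection to the adjoint group of $L_I$ identifies the subvariety with the product of the spaces $\cM_0$ of the components of the quiver $\nu$. It has dimension $2|\nu|$, so by (F1) it is dense in $\cM_\mu(\beta)$. Lemma \ref{small} now gives
\[
\cR(I,\nu)=\overline{\cO_\nu(\beta)}
\]
for an orbit of dimension $2|\nu|$, with $\cO_\nu(0)=\cO_\nu$. This closure contains the residue $-\sum\beta_i\eta_i$ of $\prod(z-\beta_i)^{\eta_i}$. An orbit closure contains just one semisimple orbit, so this identifies the semisimple part. (Such $\eta_i$ exist, since $\mu$ is $I$-dominant and $\lambda-\mu\geq0$ is supported on $I$.)

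The root of each move is fixed by all later Levi subgroups. Repeated use of Proposition \ref{step} therefore gives
\[
\cR(\beta)=\overline{G\cdot\big(\fa+\cO_\nu(\beta)\big)} .
\]
For any $x\in\fl_I$ and generic $y\in\fa$, $\ad(y+x)$ is invertible on $\fn_I$. So by \eqref{conj}, $\cR(\beta)$ contains $Z=\fa+\overline{\cO_\nu(\beta)}+\fn_I$. The set $Z$ is closed and stable under the parabolic subgroup $L_IN_I$. Hence $G\cdot Z=G_c\cdot Z$ for a maximal compact subgroup $G_c$, and this set is closed. This proves (c) and the formula in (a).

At zero mass, an element of $Z$ has the same Casimirs as its component in $\fa$. It is nilpotent exactly when that component vanishes, which completes (a). Summing Lemma \ref{roots}(ii) over all moves gives $|\lambda|-|\nu|=\dim\fn_I+s$, which is (b).

For (d), write the points as $G_c$-conjugates of elements of $tZ$, and pass to a subsequence along which the elements of $G_c$ converge. The central part of $t\,\cO_\nu(\beta)$ tends to zero, so the components in $\fa$, $t\,\overline{\cO_\nu(\beta)}$ and $\fn_I$ converge separately. The middle one converges to a point of $\overline{\cO_\nu}$, by Lemma \ref{small}.
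\end{proof}

\section{Little String Defects versus CFT Punctures}\label{sec:versus}

\subsection{Polarized Defects}

Let $\cW_{\mathcal S}$ be polarized, and put $\sigma=\sum\beta_i\omega_i$ for generic masses. The centralizer of $\sigma$ is the Levi subalgebra of the parabolic subgroup $P$ chosen in \cite{HS}. The orbit $G\cdot\sigma$ is the mass deformation of $T^*(G/P)$, and by (F2) it degenerates to the closure of the Richardson orbit $\cO_P$. In view of \eqref{gW}, the rule of \cite{HS} describes the conjugates of the one vacuum $g_\cW$. We can now say when it describes the whole Coulomb branch. For each root $\alpha$, define the integer
\[
k_\alpha=\tfrac12\sum_i|\la\alpha,\omega_i\ra| .
\]

\begin{cor}
For any defect and any masses, $\cR(\beta)$ is the closure of a single orbit if and only if $\lambda$ is small. For a polarized defect, one always has $\cO_P\subset\overline{\cO(\lambda)}$, and the following are equivalent:
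\begin{enumerate}
\item[(i)] $\cR(\beta)=G\cdot\sigma$ for generic masses;
\item[(ii)] $\lambda$ is small;
\item[(iii)] $k_\alpha\le1$ for every root $\alpha$.
\end{enumerate}
When they hold, $\cR(0)=\overline{\cO_P}$.
\end{cor}

\begin{proof}
If $\lambda$ is not small, then $\theta\in\fa$, and the Casimirs are not constant on $\cR(\beta)$. Together with Lemma \ref{small}, this proves the first claim, and also (i)$\Rightarrow$(ii). The inclusion follows from $G\cdot\sigma\subset\cR(\beta)$, (F2) and Theorem \ref{main}(d).

For (ii)$\Rightarrow$(iii), reflect in $\alpha$ those weights $-\omega_i$ which have negative inner product with $\alpha$. The sum of all the weights changes from $0$ to $k_\alpha\alpha$. Now apply a Weyl group element taking $\alpha$ to $\theta$. Each summand is still $\le\lambda_i$, so $k_\alpha\theta\le\lambda$, and $k_\alpha\le1$.

For (iii)$\Rightarrow$(i), Weyl invariance gives $2|\lambda_i|=\sum_{\alpha>0}|\la\alpha,\omega_i\ra|$. Hence $|\lambda|=\sum_{\alpha>0}k_\alpha$, a formula noted in \cite{HS2}. On the other hand, $\frac12\dim G\cdot\sigma$ is the number of positive roots with $k_\alpha\ne0$. Under (iii), the closed orbit $G\cdot\sigma$ therefore has dimension $2|\lambda|$, and fills $\cR(\beta)$. The last claim follows from Lemma \ref{small}.
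\end{proof}

\subsection{Orbits Which Come from No Quiver}

Every special nilpotent orbit is the Hitchin orbit of some puncture \cite{CDT}. The quivers do not reach all of them.

\begin{cor}
A rigid orbit equals $\cO(\lambda)$ only if $\lambda$ is small. In particular, none of the following special orbits equals $\cO(\lambda)$ for any $\lambda$:
\begin{center}
\begin{tabular}{ll}
$D_n$, $n\ge10$: & $[3^4,2^2,1^{2n-16}]$,\\
$E_7$: & $A_2+2A_1$,\\
$E_8$: & $A_2+2A_1$ and $D_4(a_1)+A_1$.
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
If $\lambda$ is not small, then $I\ne\Delta$, so $\cO(\lambda)$ is not rigid. The listed orbits are rigid and special \cite{CM,dGE}. In the tables of \cite{AH}, the partition of a small weight of $D_n$ has at most two parts equal to 3. The orbits of small weights have dimension at most 76 in $E_7$ and 136 in $E_8$, while the three exceptional orbits above have dimensions 82, 146 and 176.
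\end{proof}

One cannot recover these orbits by freezing moduli at a vacuum with $\sum\beta_i\omega_i\ne0$ and then turning off the masses. By (F2), an orbit with nonzero semisimple part never degenerates to a rigid one. They do occur inside larger sets $\cR(0)$, as special loci.

\section{Examples}\label{sec:examples}

\subsection{$A_n$: Colliding Simple Punctures}

Take $\lambda=k\theta$ with $2\le k\le n$, so that all ranks equal $k$. This is a stack of $k$ simple punctures. After the double move, we make $k-2$ single moves at node 1, with roots $\alpha_1+\dots+\alpha_{n-j}$ for $j=1,\dots,k-2$. We are left with $I=\{2,\dots,n-k+1\}$, and with ranks $1,2,\dots,k-2$ on the last $k-2$ nodes. These nodes are not adjacent to $I$, so the remaining moves subtract simple roots. We find
\[
s=\tbinom k2,\qquad\dim\fa=k-1,\qquad\cO(\lambda)=[k+1,1^{n-k}],
\]
and $\cR(0)$ is the set of traceless matrices of rank at most $k$.

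This agrees with Gaiotto's description of the collision \cite{Gaiotto}. There a tail with gauge group $SU(2)\times\dots\times SU(k)$ decouples. Its rank is $s$, and its last factor, of rank $\dim\fa$, becomes a flavor symmetry of the new puncture.

\subsection{$D_4$: Two Quivers with the Same Parabolic Subalgebra}

In \cite{HS}, sets of weights with ranks $(3,4,2,2)$ and $(4,6,3,3)$ are both assigned the orbit $[5,1^3]$, with ten Coulomb moduli.

For the first quiver, the double move leaves $\nu=\alpha_1$ and $I=\{1,3,4\}$. So $\cO(\lambda)=[5,1^3]$ and $11=10+1$, in agreement with \cite{HS}.

For the second, we subtract $2\theta$, $(1,1,1,1)$, $\alpha_1$ and $\alpha_2$, and end with $I=\varnothing$. So $\cO(\lambda)=[7,1]$ and $16=12+4$: the limit is strictly larger. This can be checked directly. In an orthonormal basis $h_1,\dots,h_4$, the weights $\{h_1,\ h_2,\ h_3-h_1,\ -h_2-h_3\}$ define a point \eqref{gW} of the same Coulomb branch, and its residue is regular semisimple.

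\subsection{Unpolarized Defects with One Brane}

A single non-compact brane has no relative masses, and its set of weights is $\{0\}$. The weight $\lambda$ is then a fundamental weight in the root lattice. It is small except in five cases, all of which are hybrids in the sense of \cite{BDDGS}. We label $E_n$ as in \cite{HS}, with a chain $1,\dots,n-1$ and node $n$ attached to node 3.

The first case is $w_3=(4,8,12,9,6,3;6)$ in $E_7$. The double move leaves the small $D_6$ quiver $(0,2,4,3,2,1;2)$, whose orbit $[2^4,1^4]$ has dimension 28. The induced orbit is $D_4(a_1)$, of dimension $28+66=94$, and indeed $48=47+1$. The other four cases are $w_2,w_3,w_4,w_5$ in $E_8$, which appear in Table \ref{tab}. Here and below, the names of induced orbits are taken from \cite{dGE}.

\subsection{All Quivers of $E_8$}

The ranks of the fundamental weights are
\begin{align*}
w_1&=(4,7,10,8,6,4,2;5), & w_5&=(6,12,18,15,12,8,4;9),\\
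w_2&=(7,14,20,16,12,8,4;10), & w_6&=(4,8,12,10,8,6,3;6),\\
w_3&=(10,20,30,24,18,12,6;15), & w_7&=(2,4,6,5,4,3,2;3)=\theta,\\
w_4&=(8,16,24,20,15,10,5;12), & w_8&=(5,10,15,12,9,6,3;8).
\end{align*}
Consider the following sequence of moves.
\begin{center}
\begin{tabular}{lll}
\toprule
Move & $\gamma$ & $I$ afterwards\\
\midrule
double & $(2,4,6,5,4,3,2;3)$ & $\{1,2,3,4,5,6,8\}$\\
node 7 & $(2,4,6,5,4,3,1;3)$ & $\{1,2,3,4,5,8\}$\\
node 6 & $(2,3,4,3,2,1,0;2)$ & $\{2,3,4,5,8\}$\\
node 6 & $(0,1,2,2,2,1,0;1)$ & $\{2,3,4,8\}$\\
node 5 & $(0,1,2,2,1,0,0;1)$ & $\{2,3,8\}$\\
node 1 & $(1,1,1,0,0,0,0;1)$ & $\{2,3\}$\\
node 1 & $(1,1,1,0,0,0,0;0)$ & $\{2\}$\\
node 3 & $(0,1,1,0,0,0,0;0)$ & $\varnothing$\\
\bottomrule
\end{tabular}
\end{center}
For $\lambda=w_3$ all eight moves are allowed, and they leave $(0,0,1,2,1,1,1;1)$. Subtracting the remaining simple roots gives $\fa=\fh$, so $\cR(\beta)=\fg$. The same moves apply to every $\lambda\ge w_3$.

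This covers all quivers with $d_3\ge30$. Indeed, $\lambda-\frac{d_3}{30}w_3$ is supported away from node 3 and is dominant there, so its coefficients are non-negative.

There remain 27 nonzero dominant weights with $d_3\le29$. For each of them, follow the sequence above for as long as it is allowed. In four cases one further move changes $I$:
\begin{itemize}
\item for $2w_1$, the double move with $\gamma=(2,3,4,3,2,1,0;2)$;
\item for $w_1+w_8$, the move at node 1 with $\gamma=(1,2,3,2,1,0,0;2)$;
\item for $w_2+w_7$ and $2w_1+w_7$, the move at node 1 with $\gamma=(1,2,2,1,0,0,0;1)$.
\end{itemize}
What is left is either a small quiver on $I$, or is supported on nodes which are neither in $I$ nor adjacent to it. Each of the moves listed removes exactly one node from $I$, so $\fa$ is always the full center of $\fl_I$. The result is Table \ref{tab}, which contains 17 distinct orbits.

\begin{table}[ht]
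\centering
\begin{tabular}{llllr}
\toprule
$\lambda$ & $\fl_I$ & $\cO_\nu$ & $\cO(\lambda)$ & $\dim\cO(\lambda)$\\
\midrule
$w_7$ & $E_8$ & $A_1$ & $A_1$ & 58\\
$w_1$ & $E_8$ & $2A_1$ & $2A_1$ & 92\\
$w_6$ & $E_8$ & $A_2$ & $A_2$ & 114\\
$w_8$ & $E_8$ & $A_2+A_1$ & $A_2+A_1$ & 136\\
\midrule
$2w_7$ & $E_7$ & $0$ & $A_2$ & 114\\
$w_1+w_7$ & $E_7$ & $A_1$ & $A_3$ & 148\\
$w_5$ & $E_7$ & $2A_1$ & $D_4(a_1)$ & 166\\
$w_6+w_7,\ 3w_7$ & $E_6$ & $0$ & $D_4$ & 168\\
$w_2$ & $E_7$ & $A_2$ & $A_4$ & 180\\
$2w_1$ & $D_6$ & $0$ & $A_4$ & 180\\
$w_7+w_8$ & $E_6$ & $A_1$ & $D_5(a_1)$ & 190\\
$w_1+w_6,\ w_1+2w_7$ & $D_5$ & $0$ & $D_5$ & 200\\
$w_4$ & $D_5$ & $[2^2,1^6]$ & $E_6(a_1)$ & 214\\
$w_5+w_7,\ 2w_6,\ w_6+2w_7,\ 4w_7$ & $D_4$ & $0$ & $E_6$ & 216\\
$w_1+w_8$ & $A_4$ & $0$ & $E_7(a_3)$ & 220\\
$w_2+w_7,\ 2w_1+w_7$ & $A_3$ & $0$ & $E_7(a_1)$ & 228\\
$w_6+w_8,\ 2w_7+w_8$ & $A_2$ & $0$ & $E_8(a_3)$ & 234\\
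$w_1+w_5,\ w_1+w_6+w_7,\ w_1+3w_7$ & $A_1$ & $0$ & $E_8(a_1)$ & 238\\
all $\lambda\ge w_3$ & $\fh$ & $0$ & $E_8$ & 240\\
\bottomrule
\end{tabular}
\caption{The CFT limit of every conformal $E_8$ quiver. The first four rows are the small weights, which are covered by \cite{AH}. The labels refer to Hitchin orbits. In each row, the number of lost Coulomb moduli is $|\lambda|-\frac12\dim\cO(\lambda)$.}
\label{tab}
\end{table}

\clearpage
\end{document}
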